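\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wF}{\widetilde{F}}
\newcommand{\BK}{\mathcal{BK}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

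\begin{document}

\title{\bf Monodromy and K\"ahler cones of the orbifolds\\ of Kapfer--Menet type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the monodromy group and the wall divisors for the deformation class of irreducible symplectic orbifolds obtained from a generalized Kummer fourfold and a symplectic involution. An isometry of the Beauville--Bogomolov lattice is a monodromy operator if and only if its spinor norm is $1$ or $6$. The wall divisors form eight orbits, five of which come from prime exceptional divisors. This gives the K\"ahler cone of every orbifold in the class.
\end{abstract}

\section{Introduction}

Much of the theory of irreducible holomorphic symplectic (IHS) manifolds is now available for \emph{irreducible symplectic orbifolds}. There is a global Torelli theorem \cite{Menet}, \cite{BL}, and the K\"ahler cone is cut out of the positive cone by hyperplanes which are invariant under deformation \cite{MR1}. To apply these results to a given deformation class one needs three pieces of information: the Beauville--Bogomolov lattice, the \emph{monodromy group} and the set of \emph{wall divisors}. For manifolds of Kummer type the last two are due to Markman \cite{Markman}, Mongardi \cite{Mongardi} and Yoshioka \cite{Yoshioka2}. For orbifolds of Nikulin type, which come from a symplectic involution on a fourfold of $K3^{[2]}$-type, the wall divisors were found by Menet and Rie\ss\ \cite{MR2}, and the monodromy group was shown to be maximal by Brandhorst, Menet and Muller \cite{BMM}.

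This paper treats the Kummer counterpart of the Nikulin orbifolds. Let $X$ be a fourfold of Kummer type and $\iota$ a symplectic involution on $X$. Its fixed locus consists of a K3 surface and 36 points. Blowing up the image of the surface in $X/\iota$ gives an irreducible symplectic orbifold $Y(X)$, whose deformations we call orbifolds \emph{of Kapfer--Menet type}. Kapfer and Menet \cite{KM} computed their lattice $(\Lambda,q)$. It is generated by
$$U(3)^{3}\oplus \Z E\oplus\Z\Sigma,\qquad q(E)=-18,\quad q(\Sigma)=-2,$$
and by the class $\frac12(E+\Sigma)$ of square $-5$. The orbifolds $Y(X)$ only fill a divisor in the moduli space. To our knowledge, neither the monodromy group nor the wall divisors of this class had been determined.

There are two main theorems. Let $\sn:O(\Lambda)\rightarrow\Q^*/\Q^{*2}$ be the spinor norm, normalized so that the reflection in a vector $v$ is sent to $-q(v)/2$. The isometries of positive spinor norm form the group $O^+(\Lambda)$.

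\begin{theorem}\label{main1}
Let $Y$ be an orbifold of Kapfer--Menet type. Then
$$\Mon^2(Y)=\left\{g\in O(H^2(Y,\Z))\ \middle|\ \sn(g)\in\{1,6\}\right\}.$$
This is a subgroup of index $2$ of $O^+(H^2(Y,\Z))$.
\end{theorem}

For $v\in\Lambda$, let $\dv(v)$ be the positive generator of $q(v,\Lambda)$. Fix primitive vectors $w_0,w_1\in U(3)^3$ with $q(w_0)=0$ and $q(w_1)=6$.

\begin{theorem}\label{main2}
Let $Y$ be an orbifold of Kapfer--Menet type. A primitive class in $H^{1,1}(Y,\Z)$ is a wall divisor if and only if some isometry $H^2(Y,\Z)\simeq\Lambda$ sends it to one of the following vectors.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c|c}
 & $v$ & $q(v)$ & $\dv(v)$\\ \hline
1 & $\Sigma$ & $-2$ & $1$\\
2 & $w_0-\Sigma$ & $-2$ & $1$\\
3 & $w_1-\frac12(E+3\Sigma)$ & $-3$ & $3$\\
4 & $E$ & $-18$ & $9$\\
5 & $3w_0-E$ & $-18$ & $9$\\ \hline
6 & $w_0-\frac12(E+3\Sigma)$ & $-9$ & $3$\\
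7 & $2w_0-E$ & $-18$ & $3$\\
8 & $\frac12(E-9\Sigma)$ & $-45$ & $9$
\end{tabular}
\end{center}
The K\"ahler cone of $Y$ is a connected component of the complement, in the positive cone, of the hyperplanes orthogonal to these classes. Up to multiples, the classes of prime exceptional divisors on projective orbifolds of Kapfer--Menet type lie in the orbits 1 to 5, and each of these orbits occurs.
\end{theorem}

In contrast with the Nikulin case, a very general $Y$ is not determined by its polarized Hodge structure $(H^2(Y,\Z),q)$ (Corollary \ref{torelli}). Moreover, the square and the divisibility of a class do not decide whether it is a wall divisor (Remark \ref{notnumerical}). The operators of spinor norm $6$ do not come from the Kummer fourfold. We obtain them from a divisor of collinear triples, defined by projecting a Kummer quartic from a node.

In Section \ref{prelim} we collect the results that we quote and fix the notation. Section \ref{lattice} contains the lattice computations. In Section \ref{divisors} we construct five prime exceptional divisors, from which Theorem \ref{main1} is deduced in Section \ref{monodromy}. Section \ref{cones} computes two relative ample cones. Finally, Section \ref{walls} proves Theorem \ref{main2}.

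\section{Recollections and notation}\label{prelim}

\subsection{Irreducible symplectic orbifolds}

An irreducible symplectic orbifold is a compact K\"ahler orbifold $Y$, with singular locus of codimension at least $4$, whose smooth locus is simply connected and carries a holomorphic symplectic form spanning the space of its holomorphic $2$-forms. Its deformations are locally trivial and unobstructed, and the local Torelli theorem holds \cite{Menet}. The \emph{Hodge locus} of a non-zero class $\alpha\in H^{1,1}(Y,\Q)$ is the smooth hypersurface of the Kuranishi space along which $\alpha$ remains of type $(1,1)$. We write $\BK_Y$ for the union of the pull-backs of the K\"ahler cones of all irreducible symplectic orbifolds bimeromorphic to $Y$. A \emph{prime exceptional divisor} is a prime divisor of negative square.

\begin{definition}
A class $\alpha\in H^{1,1}(Y,\Q)$ with $q(\alpha)<0$ is a \emph{wall class} if $g(\alpha)^\perp\cap\BK_Y=\emptyset$ for every Hodge isometry $g\in\Mon^2(Y)$. A \emph{wall divisor} is a primitive integral wall class.
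\end{definition}

\begin{theorem}\label{general}
Let $Y$, $Y'$ be irreducible symplectic orbifolds with $b_2\geq5$, and let $\varphi:H^2(Y,\Z)\to H^2(Y',\Z)$ be a parallel transport operator.
\begin{itemize}
\item[(i)] \textup{(\cite{Menet}, \cite{MR1})} The period map is surjective on each component of the marked moduli space. If $\varphi$ is a Hodge isometry, then $Y$ and $Y'$ are bimeromorphic. If in addition $\varphi$ sends a K\"ahler class to a K\"ahler class, it is induced by an isomorphism.
\item[(ii)] \textup{(\cite{MR1})} If $\alpha$ is a wall class and $\varphi(\alpha)$ has type $(1,1)$, then $\varphi(\alpha)$ is a wall class. The K\"ahler cone is a connected component of the complement, in the positive cone, of the hyperplanes orthogonal to wall classes.
\item[(iii)] \textup{(\cite{LMP})} If $Y$ is projective and $P\subset Y$ is a prime exceptional divisor, then the reflection in $[P]$ is integral and belongs to $\Mon^2(Y)$. Moreover $P$ deforms along the Hodge locus of $[P]$.
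\end{itemize}
\end{theorem}

By (ii), we may call a class of $H^2(Y,\Q)$ a wall class if it becomes one on a deformation where it has type $(1,1)$. The set of these classes is stable under $\Mon^2(Y)$. We regard classes of curves as elements of $H^2(Y,\Q)$ by duality.

\begin{lemma}\label{criterion}
Let $\alpha\in H^{1,1}(Y,\Q)$ with $q(\alpha)<0$, where $b_2(Y)\geq 5$.
\begin{itemize}
\item[(i)] If $Y$ is projective and $\alpha$ is the class of a prime divisor, then $\alpha$ is a wall class.
\item[(ii)] If $\alpha$ is the class of a line in a plane $P\simeq\PP^2$ contained in the smooth locus, then $P$ deforms along the Hodge locus of $\alpha$, and $\alpha$ is a wall class.
\end{itemize}
\end{lemma}
\begin{proof}
A plane is Lagrangian, so its normal bundle is $\Omega_P$, with $h^0=0$ and $h^1=1$. Hence the germ at $P$ of the relative Douady space embeds in the Kuranishi space with codimension at most one. It is contained in the Hodge locus, so it is equal to it.

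In both cases we thus find a deformation with $H^{1,1}(\Q)=\Q\alpha$ which contains a divisor or a curve of class $\alpha$. K\"ahler classes are positive on $\alpha$, so the K\"ahler cone is smaller than the positive cone. By Theorem \ref{general} (ii), $\alpha$ is a wall class.
\end{proof}

\subsection{Fourfolds of Kummer type}

Let $A$ be a complex torus of dimension $2$ and $T=\{(x_1,x_2,x_3)\in A^3\mid x_1+x_2+x_3=0\}$. The Hilbert--Chow morphism $K_2(A)\to T/\mathfrak S_3$ has an irreducible exceptional divisor, of class $2e$. With the Beauville--Bogomolov form $(\,,)$ we have
$$H^2(K_2(A),\Z)=H^2(A,\Z)\oplus\Z e\simeq U^3\oplus\langle-6\rangle.$$
The class of a curve in $A$ corresponds to the class of the divisor of subschemes which meet this curve.

On a fourfold $X$ of Kummer type, the automorphisms acting trivially on $H^2$ form a group $(\Z/3\Z)^4\rtimes\Z/2\Z$, which deforms with $X$ (\cite{BNS}, \cite[Theorem 2.1]{HT}). Its involutions are conjugate to each other. By \cite[Section 7]{KM} they are all the symplectic involutions of $X$, and each of them fixes a K3 surface $F$ and 36 isolated points. On $K_2(A)$ we take $\iota=-\id_A$. Then $F$ is the closure of the set of triples $\{x,-x,0\}$, and the subscheme defined by the square of the maximal ideal of $0$ is an isolated fixed point.

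\begin{theorem}[\cite{Markman}, \cite{Mongardi}]\label{kummon}
An element of $O^+(H^2(X,\Z))$ is a monodromy operator if and only if its determinant equals the sign by which it acts on the discriminant group $\Z/6\Z$.
\end{theorem}

\subsection{The orbifold $Y(X)$}

Let $\wX\to X$ be the blow-up of $F$, with exceptional divisor $\wF$ of class $z$. Let $\pi:\wX\to Y(X)=\wX/\iota$ be the quotient map, and $\Sigma=\pi(\wF)$. We abbreviate $Y(K_2(A))$ to $Y(A)$. On $Y(A)$, let $E$ be the prime divisor coming from the Hilbert--Chow divisor.

\begin{notation}\label{nota}
We use $\pi^*$ to identify $H^2(Y(X),\Q)$ with $H^2(\wX,\Q)=H^2(X,\Q)\oplus\Q z$. Thus $\Sigma=2z$ and $E=2e$. We extend the form $(\,,)$ by declaring $z$ orthogonal to $H^2(X,\Q)$ and $z^2=-\frac23$. Here and below, $x^2$ stands for $(x,x)$. We set $d=3z$ and
$$L=U^3\oplus\Z e\oplus\Z z=H^2(\wX,\Z),\qquad M=U^3\oplus\Z e\oplus\Z d\simeq U^3\oplus\langle-6\rangle^2.$$
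All these groups, for varying $A$ or $X$, are identified by parallel transport.
\end{notation}

In this notation, the computation of \cite[Theorem 1.1 and Section 8]{KM} reads
\begin{equation}\label{KMlattice}
\Lambda=H^2(Y(X),\Z)=2L+\Z(e+z),\qquad q=\tfrac34(\,,).
\end{equation}
Since $\pi$ is finite and $\iota$ acts trivially on $H^2(\wX,\Q)$, the K\"ahler cones of $Y(X)$ and $\wX$ coincide. The class of a curve $\Gamma\subset\wX$ is defined by $([\Gamma],x)=\int_\Gamma x$. A fibre of $\wF\to F$ has class $d/2$. If $\Gamma$ maps birationally onto a curve of class $\gamma$ in $X$, then
\begin{equation}\label{curveclass}
[\Gamma]=\gamma-\tfrac k2\,d,\qquad k=\wF\cdot\Gamma\in\Z.
\end{equation}

\section{Isometries of the lattice}\label{lattice}

Every $\alpha\in M^\vee$ can be written
$$\alpha=u+\frac{ae+bd}{6},\qquad u\in U^3,\ a,b\in\Z,\qquad\text{and then}\quad \alpha^2=u^2-\frac{a^2+b^2}{6}.$$
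We call $(a,b)\in(\Z/6\Z)^2=M^\vee/M$ the \emph{type} of $\alpha$.

\begin{lemma}\label{OL}
We have $O(\Lambda)=O(L)\subset O(M)$. An element of $O(\Lambda)$ acts on $M^\vee/M$ by multiplying each of $e/3$ and $d/3$ by a sign, and by fixing or exchanging $e/2$ and $d/2$.
\end{lemma}
\begin{proof}
The first assertion follows from the descriptions
\begin{gather*}
2L=\{x\in\Lambda\mid q(x)\in2\Z\},\qquad M=\{x\in L\mid x^2\in\Z\},\\
\Lambda=\{x\in L\mid 3(x,L)\subset2\Z,\ 3x^2\in4\Z\}.
\end{gather*}
In the $3$-part of $M^\vee/M$, an isometry of $L$ preserves $L/M=\langle d/3\rangle$, hence also its orthogonal $\langle e/3\rangle$. In the $2$-part, $e/2$ and $d/2$ are the only elements whose square is not an integer.
\end{proof}

Let $N$ be the group of elements of $O^+(M)$ of determinant $1$ which act trivially on $M^\vee/M$. It preserves $L$, so $N\subset O^+(\Lambda)$. For $f$ isotropic and $a\perp f$, the \emph{Eichler transvection}
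$$t(f,a):x\longmapsto x+(f,x)a-(a,x)f-\tfrac12a^2(f,x)f$$
satisfies $t(f,a+a')=t(f,a)t(f,a')$. In particular it is a square over $\Q$, so its spinor norm is $1$. The following holds for any even lattice containing $U^3$.

\begin{proposition}[{\cite[Propositions 3.3 and 3.4]{GHS}}]\label{eichler}
Let $f,f'\in U^3$ be isotropic vectors with $(f,f')=1$.
\begin{itemize}
\item[(i)] The group $N$ is generated by the $t(f,a)$ and $t(f',a)$, for $a\in M$ orthogonal to $f$ and $f'$.
\item[(ii)] Two primitive vectors of $M^\vee$ with the same square and the same type lie in the same $N$-orbit.
\end{itemize}
\end{proposition}

We denote by $\rho_v$ the reflection in $v$. Choose $u_0,\theta\in U^3$ with $u_0^2=-2$ and $\theta^2=2$, and set
$$r=2\theta-e-d,\qquad r^2=-4.$$

\begin{lemma}\label{quotient}
The group $O^+(\Lambda)/N$ is isomorphic to $(\Z/2\Z)^4$, with basis $\rho_{u_0},\rho_e,\rho_z,\rho_r$. These reflections have spinor norms $3,1,1,6$ respectively.
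\end{lemma}
\begin{proof}
The four reflections preserve $L$. For $\rho_r$ this holds because $(r,L)\subset2\Z$. By Lemma \ref{OL} there is a homomorphism $O^+(\Lambda)\to\{\pm1\}^4$ with kernel $N$. It records the determinant, the signs on $e/3$ and on $d/3$, and the signature of the permutation of $\{e/2,d/2\}$. From $\rho_r(x)=x+\frac12(x,r)r$ and $(r,e)=(r,d)=6$, we see that $\rho_r$ fixes $e/3$ and $d/3$ and exchanges $e/2$ and $d/2$ modulo $M$. So the four reflections are sent to
$$(-,+,+,+),\quad(-,-,+,+),\quad(-,+,-,+),\quad(-,+,+,-),$$
which form a basis. Finally $\sn(\rho_v)=-\frac38v^2$, which equals $-6v^2$ modulo squares.
\end{proof}

\section{Five prime exceptional divisors}\label{divisors}

The aim of this section is the following proposition.

\begin{proposition}\label{five}
Let $A$ be an abelian surface.
\begin{itemize}
\item[(i)] The classes $2z$ and $2e$ are classes of prime divisors on $Y(A)$.
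\item[(ii)] If $A=C_1\times C_2$ is a product of elliptic curves and $f=[C_1\times\{0\}]$, then $f-z$ and $3f-e$ are classes of prime divisors on $Y(A)$.
\item[(iii)] If $(A,\theta)$ is a very general principally polarized abelian surface, then $r=2\theta-e-3z$ is the class of a prime divisor on $Y(A)$.
\end{itemize}
\end{proposition}

Assertion (i) is given by $\Sigma$ and $E$. For the others we use the following observation. Let $\Delta\subset K_2(A)$ be a reduced divisor whose components form one orbit under $\iota$, and let $b$ be its multiplicity along $F$. Then the strict transform of $\Delta$ is the pull-back of a prime divisor of $Y(A)$, whose class is $[\Delta]-bz$.

\subsection{Products of elliptic curves}

Let $p:A\to C_2$ be the projection. The subschemes meeting $p^{-1}(0)$ form an $\iota$-invariant prime divisor of class $f$. Near a general point $\{x,-x,0\}$ of $F$, the pair $(x_1,x_3)$ gives coordinates on $K_2(A)$. In these coordinates $F$ is defined by $x_3=0$ and the divisor by $p(x_3)=0$. So $b=1$, and we obtain the class $f-z$.

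Next, let $T_2=\{v\in C_2^3\mid v_1+v_2+v_3=0\}$. The hyperplane class of $T_2/\mathfrak S_3=\PP^2$ pulls back to $f$. By the Hurwitz formula, the union of the three diagonals $v_i=v_j$ is linearly equivalent to the pull-back of $\mathcal O_{\PP^2}(3)$. Its preimage in $T$ has three irreducible components, permuted transitively by $\mathfrak S_3$. It therefore defines an $\iota$-invariant prime divisor on $K_2(A)$, of class $3f-ae$. Here $a$ is its degree on a general exceptional fibre $\PP(T_xA)$ of the Hilbert--Chow morphism. On this fibre the divisor is cut out by the linear form $dp$, so $a=1$. It does not contain $F$, because $p(x)$, $-p(x)$ and $0$ are distinct for general $x$. This proves (ii).

\subsection{The divisor of collinear triples}

Let $\Theta$ be a symmetric divisor of class $\theta$. The space $H^0(A,2\Theta)$ has dimension $4$, has no base point, and consists of even theta functions. Let $s=(s_1,s_2,s_3)$ be a basis of the subspace of those vanishing at $0$. Being even, they vanish at $0$ to order at least $2$. The product $s_1\wedge s_2\wedge s_3$ is a section of the determinant of the tautological bundle $\mathcal O(2\Theta)^{[3]}$. Let $\sigma$ be its restriction to $K_2(A)$. It is a section of a line bundle of class $2\theta-e$, given on reduced subschemes by $\det(s(x_1),s(x_2),s(x_3))$.

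\begin{lemma}\label{section}
For general $(A,\theta)$, the section $\sigma$ is not zero. Its divisor is $\iota$-invariant and has multiplicity at least $3$ along $F$.
\end{lemma}
\begin{proof}
The condition $\sigma=0$ is closed and analytic on the Siegel space, so it is enough to find one surface where it fails. On $C_1\times C_2$, the space $H^0(2\Theta)$ is spanned by $1,\wp_1,\wp_2,\wp_1\wp_2$, and we can take $s=(1,\wp_1,\wp_2)$. Write $x_i=(u_i,v_i)$. For $u_1=u_2$ the determinant equals
$$\pm\big(\wp_1(u_3)-\wp_1(u_1)\big)\big(\wp_2(v_1)-\wp_2(v_2)\big),$$
which is not identically zero.

The invariance follows from the evenness of $s$. In the coordinates $(x_1,x_3)$ used above, we have $s(x_2)=s(x_1+x_3)$, so
$$\sigma=\det\big(s(x_1),\ s(x_1+x_3)-s(x_1),\ s(x_3)\big).$$
Along $x_3=0$ the second column vanishes to order at least $1$, and the third to order at least $2$.
\end{proof}

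\begin{proof}[Proof of Proposition \ref{five} (iii)]
We may assume that $\NS(A)=\Z\theta$. Write the divisor of $\sigma$ as a multiple of the Hilbert--Chow divisor plus $\sum n_i\Delta_i$, where the $\Delta_i$ are the other $\iota$-orbits of components. Each $\Delta_i$ gives a prime divisor on $Y(A)$ of class
$$P_i=m_i\theta-a_ie-b_iz,\qquad m_i\geq1,\quad a_i,b_i\geq0.$$
The Hilbert--Chow divisor has class $2e$ and does not contain $F$. Hence $\sum n_im_i=2$, the sum $\sum n_ia_i$ is odd, and $\sum n_ib_i\geq3$.

Choose $i$ with $a_i$ odd, and drop the index. Then $P$ is primitive in $L$. If $P^2<0$, the reflection $\rho_P$ preserves $L$ by Theorem \ref{general} (iii) and Lemma \ref{OL}, so
\begin{equation}\label{integral}
2(P,x)/P^2\in\Z\quad\text{for all }x\in L.
\end{equation}
Suppose $m=1$. Then $P^2\leq-4$, and (\ref{integral}) fails for $x\in U^3$ with $(x,\theta)=1$. So $m=2$. Thus the sum $\sum n_i\Delta_i$ has a single term, with coefficient $1$, and $b\geq3$. Again $P^2=8-6a^2-\frac23b^2<0$. Taking $x=z$ in (\ref{integral}), we find that $9a^2+b^2-12$ divides $2b$. Therefore
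$$b^2-3\leq 9a^2+b^2-12\leq2b,$$
which forces $b=3$ and $a=1$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{monodromy}

We write $\Mon\subset O^+(\Lambda)$ for the monodromy group of $Y(X)$.

\subsection{Construction of monodromy operators}

\begin{lemma}\label{transport}
Let $\varphi:H^2(X,\Z)\to H^2(X',\Z)$ be a parallel transport operator between fourfolds of Kummer type. Its extension by $z\mapsto z$ is a parallel transport operator from $Y(X)$ to $Y(X')$.
\end{lemma}
\begin{proof}
The involution $\iota$ deforms along the path defining $\varphi$, and its fixed locus forms a smooth family. Blowing up and taking the quotient gives a family of orbifolds along the path. The involution obtained on $X'$ is conjugate to the chosen one by an automorphism acting trivially on $H^2$.
\end{proof}

\begin{proposition}\label{lower}
The group $\Mon$ contains $N$, $\rho_e$, $\rho_z$ and $\rho_r$.
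\end{proposition}
\begin{proof}
For the three reflections, apply Proposition \ref{five} and Theorem \ref{general} (iii).

Now let $A=C_1\times C_2$, and let $f,f'$ be the classes of the two factors. If $a\in U^3\oplus\Z e$ is orthogonal to $f$ and $f'$, then $t(f,a)$ and $t(f',a)$ lie in $\Mon$ by Theorem \ref{kummon} and Lemma \ref{transport}. Moreover $\rho_{f-z}\in\Mon$ by Proposition \ref{five} (ii). Since $z^2=(f-z)^2=-\frac23$, we compute
$$\rho_z\rho_{f-z}(x)=x+3(x,z)z+3(x,f-z)(f+z)=t(f,d)(x).$$
So $t(f,d)\in\Mon$, and by symmetry $t(f',d)\in\Mon$. We conclude with Proposition \ref{eichler} (i).
\end{proof}

\subsection{The obstruction}

The next argument carries over to $Y(X)$ the failure of the naive Torelli theorem for Kummer fourfolds, discovered by Namikawa \cite{Namikawa}.

\begin{proposition}\label{upper}
The reflection $\rho_{u_0}$ is not in $\Mon$.
\end{proposition}
\begin{proof}
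Assume the contrary. Let $(X,\eta)$ be a marked fourfold of Kummer type with trivial Picard group. Choose $(X',\eta')$ in the same component of the marked moduli space such that $\varphi=\eta'^{-1}\circ\rho_{u_0}\circ\eta$ is a Hodge isometry. By Lemma \ref{transport} and our assumption, the extension of $\varphi$ by $z\mapsto z$ is a parallel transport operator from $Y(X)$ to $Y(X')$.

The K\"ahler cones of $X$ and $X'$ are their positive cones, and $\varphi$ identifies them because $\rho_{u_0}\in O^+$. So for $\omega$ K\"ahler on $X$ and $\varepsilon>0$ small, both $\omega-\varepsilon z$ and $\varphi(\omega)-\varepsilon z$ are K\"ahler. By Theorem \ref{general} (i), the extension of $\varphi$ is induced by an isomorphism $Y(X')\to Y(X)$. This isomorphism matches the divisors $\Sigma$, since $\Sigma$ is the only effective divisor in its class.

The universal cover of $Y(X)\smallsetminus(\Sigma\cup\Sing Y(X))$ is $X\smallsetminus\Fix\iota$, and similarly for $X'$. The isomorphism lifts to these covers, and by normality it extends to an isomorphism $\wX'\to\wX$. We obtain a bimeromorphic map $X'\dashrightarrow X$ which induces $\varphi$. Such a map induces a parallel transport operator, by a theorem of Huybrechts (see \cite[Section 3]{survey}). Hence $\rho_{u_0}\in\Mon^2(X)$. But $\rho_{u_0}$ has determinant $-1$ and acts trivially on the discriminant group, which contradicts Theorem \ref{kummon}.
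\end{proof}

By Lemma \ref{quotient} and Propositions \ref{lower} and \ref{upper}, the group $\Mon$ is generated by $N$, $\rho_e$, $\rho_z$ and $\rho_r$, and has index $2$ in $O^+(\Lambda)$. Its elements have spinor norm $1$ or $6$, and those of the other coset have spinor norm $3$ or $2$. This proves Theorem \ref{main1}.

\begin{corollary}\label{torelli}
The moduli space of marked orbifolds of Kapfer--Menet type has four connected components. If $Y$ is very general, there are exactly two isomorphism classes of orbifolds of this type whose second cohomology lattice is Hodge isometric to that of $Y$.
\end{corollary}
\begin{proof}
The number of components is $[O(\Lambda):\Mon]=4$. By Theorem \ref{general}, each of them has exactly one point over a very general period. The Hodge isometries of such a period are $\pm\id$. They act freely on these four points, because $-\id\notin O^+(\Lambda)$, and their orbits are the isomorphism classes in question.
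\end{proof}

\section{Two relative ample cones}\label{cones}

To show that a class is not a wall class, we need K\"ahler classes orthogonal to it. We find them near two contractions.

\subsection{The contraction to a torus quotient}

Let $W=\mathfrak S_3\times\{\pm1\}$, the dihedral group of order $12$. The Hilbert--Chow morphism induces a contraction $Y(A)\to T/W$. The local chamber structure in the next proposition is an instance of those studied in \cite{BST}; we give a direct proof.

\begin{proposition}\label{torus}
Let $\omega$ be a K\"ahler class on a torus $A$, let $x,y$ be positive rational numbers, and let $\varepsilon>0$ be small. The class $\omega-\varepsilon(xe+yz)$ is K\"ahler on $Y(A)$ if and only if $x>y$. If $x<y$, it belongs to $\BK_{Y(A)}$.
\end{proposition}
\begin{proof}
The class $\omega$ is the pull-back of a K\"ahler class on $T/W$. So we have to decide when $\lambda=-xe-yz$ is ample on the fibres of $\wX\to T/\mathfrak S_3$.

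\emph{Fibres away from the origin.} On a Hilbert--Chow fibre disjoint from $F$, the class $\lambda$ equals $-xe$ and is ample. On a fibre of $\wF\to F$ it has degree $y$. There remain the fibres over the cycles $2[a]+[0]$, with $0\neq a\in A[2]$. Near such a fibre $X$ is a product $S\times B$, where $S$ resolves a surface node, $B$ is a ball, and $\iota=\id\times(-\id)$. The fibre in $\wX$ is then $\PP^1\times\PP^1$, and $\lambda$ has bidegree $(x,y)$. Thus $\lambda$ is ample on all these fibres, for any $x,y>0$.

\emph{The fibre over the origin.} Let $B_0\subset X$ be the surface of subschemes supported at $0$. It is a cone over a twisted cubic, whose vertex is an isolated fixed point of $\iota$. In suitable linear coordinates $(\xi,\eta)$ on $A$, a ruling consists of the vertex and of the ideals $(\eta-t\xi^2,\xi^3)$, $t\in\C$. The class $-e$ is the first Chern class of the tautological bundle $\mathcal O^{[3]}$, and it has degree $1$ on a ruling. The involution acts by $t\mapsto-t$. Hence $F\cap B_0$ is the reduced curve $C=\{t=0\}$, a Cartier divisor meeting each ruling once. So the strict transform of $B_0$ is isomorphic to $B_0$. As $B_0$ has Picard number one, $z$ is numerically equivalent to $-e$ on it, and $\lambda$ is ample on it if and only if $x>y$.

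The other component of the fibre is the ruled surface $\PP(N_{F/X}|_C)$. The bundle $N_{F/X}$ has trivial determinant, and its restriction to $C$ contains $N_{C/B_0}$, of positive degree. Therefore the negative section of the ruled surface is its intersection with $B_0$. It follows that $\lambda$ is ample on the whole fibre if and only if $x>y$. This proves the first assertion.

\emph{The flop.} The origin of $T/W$ has a neighbourhood $\Omega=\mathbb B/W$, where $\mathbb B$ is a ball in $\C^2\otimes\mathfrak h$ and $\mathfrak h$ is the reflection representation of $W$. The stabilizer of a non-zero point is trivial or generated by a reflection. Hence over $\Omega\smallsetminus\{0\}$, the map $Y(A)\to T/W$ is the blow-up of two disjoint surfaces of transversal $A_1$ singularities, with exceptional divisors $E$ and $\Sigma$.

The rotation of $\mathfrak h$ by the angle $\pi/6$ normalizes $W$ and exchanges its two conjugacy classes of reflections. It induces an automorphism $\nu$ of $\Omega$ which exchanges the two surfaces. Composing $Y(A)|_\Omega\to\Omega$ with $\nu$ gives a second model of $\Omega$, canonically isomorphic to the first over $\Omega\smallsetminus\{0\}$. Gluing it in place of the first, we get a compact orbifold $Y^+\to T/W$, isomorphic to $Y(A)$ in codimension one.

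Near the fibre of $Y^+$ over the origin, the roles of $E$ and $\Sigma$ are exchanged. Since $\lambda=-\frac12(xE+y\Sigma)$, it is ample on all fibres of $Y^+\to T/W$ when $x<y$. In that case $\omega+\varepsilon\lambda$ is a K\"ahler class on $Y^+$. In particular $Y^+$ is an irreducible symplectic orbifold, and the second assertion follows.
\end{proof}

\subsection{The Uhlenbeck contraction}

\begin{proposition}\label{uhlenbeck}
There are a projective fourfold $X$ of Kummer type, a primitive class $\gamma\in H^2(X,\Z)^\vee$ of type $(1,1)$ with $\gamma^2=-\frac23$, a class $h\in\NS(X)$ with $h^2>0$ and $(h,\gamma)=0$, and an integer $k$, with the following property. For $\lambda\in\NS(\wX)_\Q$, the class $h+\varepsilon\lambda$ is ample for all small $\varepsilon>0$ if and only if
$$(\lambda,d)>0\quad\text{and}\quad\big(\lambda,\gamma-\tfrac k2d\big)>0.$$
\end{proposition}
\begin{proof}
Let $A$ be an abelian surface with $\NS(A)=\Z\theta$ and $\theta^2=2$. Consider the Mukai vector $v=(2,\theta,-1)$, of square $6$. Every semistable sheaf with this Mukai vector is slope stable. Let $X$ be an Albanese fibre of their moduli space. By \cite[Theorem 0.2]{Yoshioka1}, $X$ is a fourfold of Kummer type and $H^2(X,\Z)\simeq v^\perp$.

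Let $c:X\to\overline X$ be the morphism to the Uhlenbeck compactification. It identifies two sheaves exactly when they have the same double dual and the same cycle of singularities \cite[Section 8.2]{HL}. If this cycle has length $l$, the Mukai vector of the double dual has square $6-4l\geq0$, so $l\leq1$. Hence the non-trivial fibres of $c$ are the rational curves
$$\Gamma=\{\ker(G\to\C_x)\},$$
parametrized by the one-dimensional quotients of the fibre at a point $x$ of a stable bundle $G$ with Mukai vector $(2,\theta,0)$. These bundles have $4$ moduli, so the curves sweep out a divisor in the $8$-dimensional moduli space. Translations and twists by line bundles of degree zero permute the Albanese fibres transitively, so the curves contained in $X$ sweep out a divisor of $X$.

The degree on $\Gamma$ of a class in $v^\perp$ is its rank, up to sign. The rank takes the value $1$ on $v^\perp$, so the class $\gamma$ of $\Gamma$ is primitive. Up to sign, it is the orthogonal projection of $(0,0,1)$ to $v^\perp\otimes\Q$. Therefore $\gamma^2=-\frac46$.

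Let $h$ be the pull-back of an ample class on $\overline X$. The curves contracted by $\wX\to\overline X$ are of three kinds: fibres of $\wF\to F$, strict transforms of curves $\Gamma\not\subset F$, and curves on the ruled surfaces lying over curves $\Gamma\subset F$. The cone of curves of such a ruled surface is spanned by a fibre and a section. By (\ref{curveclass}), the relative cone of curves is thus spanned by $d/2$ and by classes $\gamma-\frac j2d$ of curves, with $j\in\Z$. An ample class on $\wX$ bounds $j$ from above. If $k$ is the largest value, the relative cone is spanned by $d/2$ and $\gamma-\frac k2d$. We conclude by the relative Kleiman criterion.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{walls}

Every rational line contains a primitive vector of $M^\vee$, unique up to sign. We first prove the following numerical form of the theorem.

\begin{theorem}\label{numerical}
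A primitive vector $\alpha\in M^\vee$ is a wall class if and only if
$$\alpha^2\in\left\{-\tfrac16,\,-\tfrac23,\,-1,\,-\tfrac32,\,-3\right\},$$
or $\alpha^2=-\frac53$ and $\alpha$ has type $(\pm1,3)$.
\end{theorem}

The proof has three steps. We reduce to twelve monodromy orbits, we show that eight of them consist of wall classes, and we exclude the other four.

\subsection{Reduction to twelve orbits}

The reflections $\rho_e$ and $\rho_z$ change the signs of $a$ and $b$ in a type $(a,b)$. The reflection $\rho_r$ exchanges their parities and keeps their residues modulo $3$. Up to signs, it therefore gives
$$(2,3)\sim(1,0),\quad(3,2)\sim(0,1),\quad(0,3)\sim(3,0),\quad(1,2)\sim(2,1).$$
By Lemma \ref{OL} and Propositions \ref{eichler} (ii) and \ref{lower}, the groups $\Mon$ and $O(\Lambda)$ have the same orbits on primitive vectors of $M^\vee$. An orbit is determined by the square and by the type, up to signs and these equivalences.

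The bound in the next lemma is obtained by specializing to a surface without negative curves, as in \cite{AV} and \cite{MR2}.

\begin{lemma}\label{twelve}
A wall class $\alpha$ which is primitive in $M^\vee$ belongs to one of the following twelve orbits. In particular, $\alpha^2\geq-3$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccccccccc}
type & $(1,0)$ & $(0,1)$ & $(1,1)$ & $(2,0)$ & $(0,2)$ & $(2,1)$ & $(2,2)$ & $(3,0)$ & $(1,3)$ & $(3,1)$ & $(3,3)$\\ \hline
$\alpha^2$ & $-\frac16$ & $-\frac16$ & $-\frac13$ & $-\frac23$ & $-\frac23$ & $-\frac56$ & $-\frac43$ & $-\frac32$ & $-\frac53$ & $-\frac53$ & $-1,\,-3$
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
Up to monodromy, $\alpha=u+\frac16(ae+bd)$, where $u\in U^3$ is primitive and $(a,b)$ is either $(0,0)$ or a pair of integers from the table. Suppose $u^2<0$, and choose a torus $A$ on which $u$ has type $(1,1)$. The K\"ahler cone of $A$ is its positive cone, so there are K\"ahler classes $\omega_+$ and $\omega_-$ with $\pm(\omega_\pm,u)>0$. By Proposition \ref{torus}, both lie in the closure of the K\"ahler cone of $Y(A)$. Then $\alpha$ takes both signs on this convex cone, so it is not a wall class.

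Hence $u^2$ is even and non-negative. Since $\alpha^2=u^2-\frac16(a^2+b^2)<0$, we get the table.
\end{proof}

\subsection{The eight orbits of wall classes}

By Proposition \ref{five} and Lemma \ref{criterion} (i), the following are wall classes:
\begin{equation}\label{fivewalls}
\frac d6,\qquad f-\frac d3,\qquad \theta-\frac{e+d}2,\qquad\frac e6,\qquad f-\frac e3.
\end{equation}
They account for all the orbits of square $-\frac16$, $-\frac23$ and $-1$.

\begin{lemma}\label{threewalls}
The classes $f-\frac12(e+d)$, $f-\frac12e$ and $\frac16(e-3d)$ are wall classes.
\end{lemma}
\begin{proof}
Let $A=C_1\times C_2$. For $\tau\in C_2[3]$, the subschemes contained in $C_1\times\{\tau\}$ form a plane $P_\tau\subset K_2(A)$, as in \cite{HT}. A line in $P_\tau$ is a pencil of degree $3$ on $C_1$. It has $6$ branch points, so its class is $\gamma=f-\frac12e$. If $\tau\neq0$, then $P_\tau$ is disjoint from $\iota(P_\tau)=P_{-\tau}$, and it embeds in the smooth locus of $Y(A)$. By Lemma \ref{criterion} (ii), $\gamma$ is a wall class.

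The involution preserves $P_0$ and fixes a line in it. By Lemma \ref{criterion} (ii), applied to $K_2(A)$, this plane deforms to a plane in a fourfold $X$ with $H^{1,1}(X,\Q)=\Q\gamma$. The deformed plane is rigid, so it is still preserved by $\iota$, and it contains a fixed line, necessarily lying in $F$. The strict transform of a general line has class $\gamma-\frac k2d$ with $k\geq1$.

Suppose that $\gamma-\frac12d$ is not a wall class. The vectors of $M^\vee$ of type $(1,1)$ on $Y(X)$ are the $m\gamma+\frac b6d$ with $m,b\in\Z$, of square $-\frac16(9m^2+b^2)$. By Lemma \ref{twelve}, every wall class on $Y(X)$ is then proportional to $d$ or to some $\gamma+\frac b6d$ with $b\geq-2$. The K\"ahler cone of $X$ is the half of the positive cone on which $\gamma$ is positive. Choose a K\"ahler class $\omega$ with $\omega^2=1$ and $y_0=(\omega,\gamma)$ small. For $0<y\leq y_0$, the class $\omega-yz$ lies in the positive cone, and for $b\geq-2$ we have
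$$(\omega-yz,d)=2y>0,\qquad\big(\omega-yz,\gamma+\tfrac b6d\big)=y_0+\tfrac{by}3>0.$$
It is K\"ahler for small $y$, hence for $y=y_0$ by Theorem \ref{general} (ii). But $(\omega-y_0z,\gamma-\frac k2d)=(1-k)y_0\leq0$, a contradiction.

Finally, let $A$ be a torus with $\NS(A)=0$. By Proposition \ref{torus}, the class $\omega-\varepsilon(e+z)$ lies in the positive cone and on the boundary of the K\"ahler cone of $Y(A)$. So it is orthogonal to a wall class in $\Q e+\Q d$. Such a class is proportional to $e-3d$.
\end{proof}

These three classes have squares $-3$, $-\frac32$ and $-\frac53$, and the last one has type $(1,3)$.

\subsection{The four remaining orbits}

\begin{lemma}\label{nonwalls}
The orbits of types $(1,1)$, $(2,1)$, $(3,1)$ and $(2,2)$ in Lemma \ref{twelve} do not consist of wall classes.
\end{lemma}
\begin{proof}
The first three are represented by $\alpha=\frac16(ae-d)$ with $a=1,2,3$. This class is orthogonal to $\omega-\varepsilon(e+3az)$, which belongs to $\BK_{Y(A)}$ by Proposition \ref{torus}.

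For the last one we use Proposition \ref{uhlenbeck}. By Lemma \ref{twelve} the squares of primitive wall classes are bounded, so only finitely many of their hyperplanes meet a small neighbourhood of $h$. By Theorem \ref{general} (ii), each facet of the cone of ample directions at $h$ lies on one of these hyperplanes. Hence $\gamma-\frac k2d$ is a wall class. It is primitive in $M^\vee$ and has square $-\frac23-\frac32k^2$. This number appears in Lemma \ref{twelve} only for $k=0$.

Thus $h+\varepsilon\lambda$ is ample as soon as $(\lambda,d)>0$ and $(\lambda,\gamma)>0$. We can choose such a $\lambda$ orthogonal to $\gamma-\frac13d$. This primitive vector, of square $-\frac43$ and type $(\pm2,-2)$, is therefore not a wall class.
\end{proof}

This finishes the proof of Theorem \ref{numerical}.

\subsection{Conclusion}

Take $w_0=2f$ and $w_1=2\theta$. By (\ref{KMlattice}), the eight vectors of Theorem \ref{main2} are the primitive vectors of $\Lambda$ proportional to the classes of (\ref{fivewalls}) and of Lemma \ref{threewalls}, in this order. Their squares and divisibilities are read off from (\ref{KMlattice}). Since $\Mon$ and $O(\Lambda)$ have the same orbits, this gives the list of wall divisors. The description of the K\"ahler cone is then Theorem \ref{general} (ii).

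Let $v$ be a primitive vector proportional to a prime exceptional divisor on a projective orbifold. It is a wall divisor by Lemma \ref{criterion} (i). Its reflection is integral, so $q(v)$ divides $2\dv(v)$. This excludes the orbits 6, 7 and 8. The other five occur by Proposition \ref{five}, and Theorem \ref{main2} is proved.

\begin{remark}\label{notnumerical}
The vector $\frac12(E-3\Sigma)=e-d$ has square $-9$ and divisibility $3$ in $\Lambda$, like the vectors of the sixth orbit. By Lemma \ref{nonwalls}, it is not a wall divisor.
\end{remark}

We end with a criterion for an orbifold to come from a Kummer fourfold. A vector $v\in\Lambda$ is \emph{characteristic} if $q(v,x)\equiv q(x)\bmod 2$ for all $x\in\Lambda$. The vector $\Sigma$ is an example.

\begin{corollary}
Let $Y$ be an orbifold of Kapfer--Menet type. Assume that $H^2(Y,\Z)$ contains a characteristic vector of square $-2$ and of type $(1,1)$. Then $Y$ is bimeromorphic to $Y(X)$ for a fourfold $X$ of Kummer type.
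\end{corollary}
\begin{proof}
Such a vector $v$ is congruent to $\Sigma$ modulo $2\Lambda$. So $v=4u+2me+2nz$ with $u\in U^3$ and $m\not\equiv n\bmod2$. Then $v/4$ lies in $M^\vee$, has square $-\frac16$, and has type $(0,\pm1)$ or $(3,\pm2)$. It is therefore in the monodromy orbit of $d/6=\Sigma/4$. After composing with a monodromy operator, the period of $Y$ is orthogonal to $z$. By surjectivity of the period map for the Kummer type and Lemma \ref{transport}, it is the period of some $Y(X)$ in the same component of the marked moduli space. We conclude with Theorem \ref{general} (i).
\end{proof}

\end{document}
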